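# The chromatic number of preferential attachment graphs: sharp asymptotics, exact values and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let χ be the limit, as $t\to\infty$, of the chromatic number of the preferential attachment graph $PA_t(m,\delta)$, and put $\kappa=(2m+\delta)/(m+\delta)$. We prove that, with probability tending to 1 as $m\to\infty$ and uniformly in $\delta>-m$,
$$\chi=(1+o(1))\max\{m/\log m,\ \min(m,\kappa)\}.$$
When $\kappa\ge(2+\varepsilon)m/\log m$ we determine χ exactly, except for κ in exponentially short windows. Lichev stated that $\chi=m+1$ almost surely for all $\delta<0$, and conjectured this for all δ. Our results disprove both statements and locate the threshold at which $\chi=m+1$ becomes almost sure.

## 1. Introduction

Fix an integer $m\ge2$ and a real $\delta>-m$. The graph $G_t=PA_t(m,\delta)$ has vertex set $[t]$. The graph $G_2$ consists of $m$ edges from 2 to 1. Each vertex $t\ge3$ sends $m$ labelled edges to $[t-1]$, one at a time. Each edge *ends* at $u$ with probability proportional to $\deg(u)+\delta$, and degrees are updated after every edge. This is the model of [GS, Li].

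If an edge of $t$ ends at $u$, then $u$ is a *parent* of $t$ and $t$ is a *child* of $u$. Put
$$a=m+\delta,\qquad b=2m+\delta,\qquad \theta=a/b,\qquad \kappa=1/\theta .$$
In terms of the power-law exponent $\tau=3+\delta/m$, we have $\kappa=(\tau-1)/(\tau-2)$.

Let $G=\bigcup_tG_t$. Greedy colouring gives $\chi(G_t)\le m+1$, so the nondecreasing sequence $\chi(G_t)$ is eventually constant. By compactness its limit is $\chi:=\chi(G)$.

### Previous results

- Kovalenko [Ko] proved, as quoted in [Li], the lower bound $m/((4+\varepsilon)\log m)$ for large $m$. I know of no earlier upper bound better than $m+1$.
- Lichev [Li] states that $\chi=m+1$ almost surely for all $m$ and all $\delta\in(-m,0)$, and conjectures this for all $\delta>-m$.
- Allen, Dhawan and Noel [ADN] proved that the *uniform* attachment graph has fractional chromatic number at least $(1-o(1))m/\log m$. They also proved a matching fractional upper bound for $m$-degenerate $C_4$-free graphs. This gives no upper bound on the ordinary chromatic number.

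### New results

The main theorem of [Li] cannot be extended as it stands, because it is false. Section 3 gives a short proof of the following explicit counterexample and identifies a faulty step in [Li].

**Proposition 1.** If $m\ge3000$ and $\delta\ge-m/2$, then $\mathbb P(\chi\le\lceil m/2\rceil+7)\ge3/4$.

Our main theorem replaces it and covers all $\delta>-m$. We write *whp* for "with probability $1-o(1)$ as $m\to\infty$", uniformly in δ, which may depend on $m$. The first $m+1$ vertices form a clique with positive probability, so no upper bound below $m+1$ can hold almost surely.

**Theorem 2.** Fix $\varepsilon>0$.

**(a)** Whp $\chi=(1+o(1))\max\{m/\log m,\ \min(m,\kappa)\}$.

**(b)** Suppose that $\kappa<m$ and $\kappa-\lfloor\kappa\rfloor\le1-e^{-\sqrt m}$. If $\kappa\ge(1+\varepsilon)m/\log m$, then whp $\chi\in\{\lfloor\kappa\rfloor+1,\lfloor\kappa\rfloor+2\}$. If $\kappa\ge(2+\varepsilon)m/\log m$, then whp $\chi=\lfloor\kappa\rfloor+1$.

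**(c)** For every $m\ge 2$ there is $\varepsilon_m>0$ such that $\chi=m+1$ almost surely whenever $\kappa>m-\varepsilon_m$. This includes all $\delta\le-m+\frac m{m-1}$. Conversely, if $\kappa\le m-e^{-\sqrt m}$, then whp $\chi\le m$.

For example, whp $\chi\sim m/\log m$ for every fixed $\tau>2$, including the Barabási–Albert case $\delta=0$. For $\delta=2-m$, whp $\chi=\lfloor m/2\rfloor+2$. We do not determine χ for general δ when $m$ is small.

Theorem 2 follows from the next two results.

**Theorem 3 (lower bounds).** For every $m\ge2$ there is $\varepsilon_m>0$ such that, for every $\delta>-m$, almost surely:

1. $G$ contains a clique on $\min(m,\lfloor\kappa\rfloor)+1$ vertices;
2. $\chi\log\chi\ge(1-a^{-1/2})m$;
3. $\chi>q$ for every integer $q\in[2,m]$ with $\kappa>q-\varepsilon_m$.

Part 3 shows that the exact formula in Theorem 2(b) must exclude some window below each integer.

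**Theorem 4 (upper bound).** There is an integer $p=p(m)=\frac m{\log m}\big(1+O(\frac{\log\log m}{\log m})\big)$ with the following property. Let $k$ be an integer with
$$p+40\le k\le m-1\qquad\text{and}\qquad k+1\ge\kappa+e^{-\sqrt m}.$$
Then whp $\chi\le k+2$. If also $k\ge2p+2$, then whp $\chi\le k+1$. Both statements are uniform in $k$.

*Proof of Theorem 2.* For the upper bound in (a), apply Theorem 4 with $k=\max(p+40,\lceil\kappa\rceil)$. If this exceeds $m-1$, use $\chi\le m+1$ instead.

For the lower bound, Theorem 3(1) gives $\chi\ge\min(m,\kappa)$. This is at least $m/\log m$ when $a\le\log m$. When $a>\log m$, Theorem 3(2) gives $\chi\ge(1-o(1))m/\log m$.

For (b), use Theorem 3(1) and Theorem 4 with $k=\lfloor\kappa\rfloor$. For (c), use Theorem 3(3) with $q=m$ and Theorem 4 with $k=m-1$. ∎

**Sources of ideas.** The urn representation below is due to Berger, Borgs, Chayes and Saberi [BBCS]. Garavaglia and Stegehuis [GS] used it to count fixed subgraphs, whereas we need counts over subgraphs of all sizes at once. Common-neighbour arguments in the infinite graph appear in [KK], and harmonic weights appear in the lower bound of [ADN]. Enlarging a small uncoloured set before recolouring it goes back to Łuczak [Ł] and Alon and Krivelevich [AK].

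## 2. Tools

### The urn representation

Let $\psi_1=1$. For $u\ge2$ put $N_u=ub-2m$, and let $\psi_u\sim\mathrm{Beta}(a,N_u-a)$ be independent. Write $\Pi(u,t)=\prod_{u<l<t}(1-\psi_l)$, and write $\mathbb P_\psi$ for probability conditional on $\psi=(\psi_u)$.

**Lemma 5** ([BBCS, GS]). One can construct $G$ so that, given ψ, all edges are independent, and for $u<t$ an edge of $t$ ends at $u$ with probability $\psi_u\Pi(u,t)$. It ends in $[u]$ with probability $\Pi(u,t)$.

*Proof.* Call $\deg+\delta$ the weight of a vertex. Generate an edge of $t$ by scanning $u=t-1,t-2,\dots$ and stopping at $u$ with probability (weight of $u$)/(weight of $[u]$).

Just after $u\ge2$ has been added, $u$ and $[u-1]$ have weights $a$ and $N_u-a$. Each later scan that reaches $u$ adds 1 to the first weight if it stops there, and to the second otherwise. Nothing else changes these weights. So the decisions at different vertices come from independent Pólya urns. By de Finetti's theorem, the decisions at $u$ are conditionally independent Bernoulli($\psi_u$) variables. ∎

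Put $\xi_u=u\psi_u$ and $\nu_u=\mathbb E\psi_u$. For $u\ge2$ we have $\nu_u=a/N_u\ge\theta/u$ and $\nu_u=\theta/u+O(u^{-2})$.

For $u\ge3$ we have $N_u\ge ub/3$, so $\mathbb E\psi_u^j=\prod_{i=0}^{j-1}\frac{a+i}{N_u+i}\le(3/u)^jj!$. Since $\xi_1,\xi_2\le2$, for all $u$ we get
$$\mathbb E\xi_u^j\le3^jj!,\qquad \mathbb Ee^{\xi_u/6}\le2. \tag{1}$$
In particular $\sum_{u\ge2}\mathbb E\psi_u^2<12$. Hence, almost surely, $\sum\psi_u^2$ and $\sum(\psi_u-\nu_u)$ converge, and therefore
$$\sum_{u\le n}\psi_u=\theta\log n+O(1),\qquad \lim_{t\to\infty}t^\theta\,\Pi(1,t)\in(0,\infty). \tag{2}$$

Call ψ *good* if
$$\Pi(u,t)\le m^2(u/t)^\theta\ \text{ for all }u<t,\qquad \sum_{u\le n}\xi_u^2\le m^2n\ \text{ for all }n. \tag{3}$$

**Lemma 6.** Whp ψ is good. For $m\ge3000$ it is good with probability at least $0.79$.

*Proof.* Let $M=\sup_n|\sum_{u\le n}(\psi_u-\nu_u)|$. Since $\sum_{u<l<t}1/l\ge\log(t/(2u))$, we have $\Pi(u,t)\le2e^{2M}(u/t)^\theta$. By Kolmogorov's inequality, the first condition fails with probability at most $48/\log^2(m^2/2)$. This is below $0.205$ for $m\ge3000$.

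If the second condition fails, then $\sum_{u\le2^i}\xi_u^2>m^22^{i-1}$ for some $i\ge0$. By (1) and Chebyshev's inequality, this has probability at most $3888/(m^2/2-18)^2$. ∎

### Summing over all finite vertex sets

For a finite set $S$ and $v\in S$, put
$$R(v)=\sum_{u\in S,\ u\le v}\xi_u,\qquad d(v)=d_S(v)=R(v)/v .$$
For $u<t$ in $S$ and $0<x\le1$, put $w_x(t,u)=\xi_uR(u)^{x-1}R(t)^{-x}$. Then
$$\psi_u(u/t)^x=d(t)^x\,d(u)^{1-x}\,w_x(t,u),\qquad \sum_{u\in S,\ u<t}w_x(t,u)\le\frac1x. \tag{4}$$
The identity is immediate. The inequality follows from $\xi_uR(u)^{x-1}\le\int_{R(u)-\xi_u}^{R(u)}z^{x-1}dz$.

**Lemma 7.** For $0<\gamma\le1$ and $s\ge1$,
$$\mathbb E\sum_{S\subset\mathbb N,\ |S|=s}\ \prod_{v\in S}d_S(v)^{1+\gamma}\le e^{8s/\gamma}.$$

*Proof.* Put $\beta=1+\gamma$ and $R=\sum_{u\in S}\xi_u$. The product is at most $(R/s)^{\beta s}\prod_{v\in S}(s/v)^\beta$. Since $z^\beta\le20e^{z/6}$ for $z\ge0$, (1) gives $\mathbb E(R/s)^{\beta s}\le40^s$. Also
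$$\sum_{|S|=s}\prod_{v\in S}(s/v)^\beta\le\prod_{v\ge1}\big(1+(s/v)^\beta\big)\le\exp\Big(s\int_0^\infty\log(1+z^{-\beta})\,dz\Big).$$
The integral is at most $\log2+\beta+1/\gamma$, and $\log80+2+1/\gamma\le8/\gamma$. ∎

### First-fit colouring

Given $c\ge2$ colours, process the vertices in increasing order. Give each vertex the least colour not used on its parents, and leave it uncoloured if there is none. Let $B_0$ be the set of uncoloured vertices.

**Lemma 8.** Given ψ and $G_{t-1}$, any specified set of edges of $t$ hits all $c$ colours with probability at most $\rho(c):=\exp(-ce^{-m/(c-1)})$.

*Proof.* It suffices to treat the set of all $m$ edges. Let $x_i$ be the probability that one edge hits colour $i$, so that $\sum x_i\le1$.

Conditioned on colour $i$ being missed, the edges remain independent and each other colour becomes at least as likely. So the event that $i$ is hit is negatively correlated with the event that $1,\dots,i-1$ are all hit. By induction and convexity, the required probability is at most
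$$\prod_i\big(1-(1-x_i)^m\big)\le\exp\Big(-\sum_i(1-x_i)^m\Big)\le\exp\big(-c(1-1/c)^m\big)\le\rho(c).\qquad∎$$

## 3. Proof of Proposition 1

Here $\theta\ge1/3$. Run first-fit with $c=\lceil m/2\rceil+1$ colours, so that $\rho:=\rho(c)\le e^{-m/15}$. It suffices to colour $G[B_0]$ with six more colours.

If this is impossible, some finite nonempty $S\subset B_0$ spans a graph of minimum degree at least 6. Put $s=|S|$. Then there is a set $F$ of at most $6s$ edges inside $S$ that covers each vertex at least six times.

Fix a good ψ, the set $S$, and the labels and ends of the edges of $F$. Expose the vertices in order. At $t\in S$, given that the earlier vertices of $S$ are uncoloured, the edges of $t$ in $F$ must end at prescribed uncoloured vertices. The other edges of $t$ must therefore hit all the colours. By Lemma 8, (3) and (4), the whole configuration has probability at most
$$\rho^s\prod_{(t\to u)\in F}m^2\,d(t)^{1/3}d(u)^{2/3}\,w_{1/3}(t,u).$$

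Each $d(v)$ has exponent at least 2, and the exponents sum to at most $6s$. Also $d(v)\le m$ by (3) and Cauchy–Schwarz. So the factors $d(\cdot)$ contribute at most $m^{4s}\prod_vd(v)^2$.

By (4), summing the factors $w$ over the ends gives at most $3^{6s}$. The labels can be chosen in at most $\sum_{i\le6s}\binom{ms}i\le m^{6s}$ ways. Now sum over $S$ and average over ψ, using Lemmas 6 and 7:
$$\mathbb P(\chi>c+6)\le0.21+\sum_{s\ge1}\big(3^6e^8m^{22}e^{-m/15}\big)^s .$$
For $m\ge3000$ the bracket is less than $e^{-9}$, so the total is below $1/4$. ∎

**Remark.** The variance bound in [Li, Section 4] treats appearances of subgraphs on disjoint vertex sets as independent. This holds conditionally on ψ, but not unconditionally. For example, the events "the first edge of 3 ends at 1" and "the first edge of 4 ends at 2" have conditional probabilities $1-\psi_2$ and $\psi_2(1-\psi_3)$, so they are dependent.

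## 4. Proof of Theorem 3

We condition on a sequence ψ satisfying (2) and $\sum\psi_u^2<\infty$. The $O(1)$ terms may depend on ψ.

**Part 1.** Fix $r\le\min(m,\kappa)$ vertices. By (2), a late vertex $t$ is a child of all of them with probability at least a positive constant times $t^{-r\theta}$. These events are independent, and $r\theta\le1$. By the second Borel–Cantelli lemma, almost surely every such set has a common child. The clique can now be built one vertex at a time.

**Part 2.** We may assume $a>1$. Put $\psi'_t=\min(\psi_t,\nu_t)$ and $\beta=1-\frac1{2\sqrt a}$. Since $\operatorname{Var}\psi_t\le\nu_t^2/a$,
$$\mathbb E\psi_t'=\nu_t-\tfrac12\mathbb E|\psi_t-\nu_t|\ge\beta\nu_t.$$
The variances of the $\psi'_t$ are summable. So almost surely $\sum_{t\le n}\psi'_t\ge\beta\theta\log n-O(1)$.

For a map $\sigma:\mathbb N\to[q]$, define $x_i(0)=0$ and
$$x_i(t)=(1-\psi_t)x_i(t-1)+\psi'_t\mathbf 1_{\{\sigma(t)=i\}},\qquad y_t=x_{\sigma(t)}(t-1).$$
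An edge of $t$ hits colour $i$ with probability at least $x_i(t-1)$. Thus σ is proper on $G_n$ with probability at most $\exp(-m\sum_{t\le n}y_t)$.

Take a union bound over the $q^n$ maps on $[n]$ and apply Borel–Cantelli. Almost surely, for all large $n$, every proper $q$-colouring of $G_n$ satisfies $m\sum_{t\le n}y_t\le n\log q+2\log n$. If σ is a proper $q$-colouring of $G$, partial summation then gives
$$\sum_{t\le n}\nu_ty_t\le\frac{\log q}m\,\theta\log n+O(1). \tag{5}$$

We now bound the same sum from below. Let $X_t=\sum_ix_i(t)$ and $\Phi_t=\sum_ix_i(t)^2$. Both lie in $[0,1]$, and
$$X_t-X_{t-1}=\psi_t'-\psi_tX_{t-1},\qquad \Phi_t-\Phi_{t-1}\le2\nu_ty_t-2\psi_t\Phi_{t-1}+2\psi_t^2 .$$
Sum both relations and use $q\Phi_t\ge X_t^2\ge2\beta X_t-\beta^2$. This gives
$$\begin{aligned}q\sum_{t\le n}\nu_ty_t&\ge q\sum_{t\le n}\psi_t\Phi_{t-1}-O(1)\\&\ge2\beta\sum_{t\le n}\psi_t'-\beta^2\sum_{t\le n}\psi_t-O(1)\ \ge\ \beta^2\theta\log n-O(1).\end{aligned}$$
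Comparison with (5) yields $q\log q\ge\beta^2m\ge(1-a^{-1/2})m$.

**Part 3.** By Part 1 we may assume $q-\frac12\le\kappa\le q$, so that $1\le a\le2m$. In this range the beta density gives $\mathbb P(\xi_u\le x)\le C_mx$ for $u\ge2$ and $x\le1$.

Fix $c\in(0,1/q]$, and call $A\subset[n]$ *large* if $|A|\ge cn$. By the strong law, there is $c'=c'(c,m)>0$ such that, almost surely for all large $n$, every large set contains at least $cn/2$ vertices $u\ge cn/4$ with $\xi_u\ge c'$. By (2), for large $n$, an edge of any $t>n$ then hits a given large set with probability at least $\frac{cc'}4(n/t)^\theta$.

Given $q$ large sets, not necessarily distinct, count the vertices in $(n,\Lambda n]$ with a parent in each of them. This count is a sum of independent indicators with mean at least
$$(cc'/4)^q\,\Lambda^{1-q/\kappa}\,n\log(\Lambda/2).$$
The mean exceeds $10qn$ if the integer $\Lambda=\Lambda(c,m)$ is large and $q-\kappa$ is small in terms of $c$ and $m$. Apply Chernoff's bound, a union bound over at most $2^{qn}$ tuples, and Borel–Cantelli. Almost surely, for all large $n$, the count is at least $n$ for every tuple.

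Suppose $G$ has a proper $q$-colouring. Suppose also that, for infinitely many $n$, some $i$ colour classes each have at least $cn$ vertices in $[n]$. The $n$ vertices just found avoid these $i$ colours. Hence $i<q$, and some $i+1$ classes each have density at least $c/\Lambda$ in $[\Lambda n]$.

Starting from $i=1$ and $c=1/q$, we reach a contradiction after $q$ steps. Only finitely many values of $c$ are used, and they do not depend on κ. This defines $\varepsilon_m$. ∎

## 5. Proof of Theorem 4

We first colour all vertices outside an extremely sparse set $B$ with $p$ colours. We then enlarge $B$ to a sparse set $W$ on which those colours can be reused. Finally we colour $W$ from lists.

Throughout, $m$ is large and ψ is good. Set
$$c=\Big\lceil\frac m{\log m-3\log\log m}\Big\rceil+1,\qquad T=\lceil m^{2/3}\rceil,\qquad p=c+10T,$$
$$\eta_i=\exp(-2^{i-1}\log^2m),\qquad\eta=\eta_T,\qquad\lambda=\eta^{1/5},\qquad\zeta=\frac{e^{-\sqrt m}}m,\qquad\phi=\frac{1+\zeta}{k+1}.$$
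The hypotheses give $1/m\le\phi\le\min(\theta,1/k)$. Since $m^2/\zeta^2=o(2^T)$,
$$e^{m^2/\zeta}=\eta^{-o(\zeta)}. \tag{6}$$

Call $A\subset\mathbb N$ *ε-sparse* if $|A\cap[n]|\le\varepsilon n$ for every $n$. For such a set, (3) and Cauchy–Schwarz give
$$\sum_{u\in A\cap[n]}\xi_u\le m\sqrt\varepsilon\,n. \tag{7}$$
An edge $e$ of $t$ ends at $u$ with probability at most $m^2\xi_uu^{\phi-1}t^{-\phi}$. Partial summation, (7) and $\sum_{u\le n}u^{\phi-1}\le mn^\phi$ give the first of the following bounds. The second follows directly from (3).
$$\begin{aligned}\mathbb P_\psi(e\text{ ends in }A\cap[n])&\le m^4\sqrt\varepsilon\,\min(1,n/t)^\phi,\\ \mathbb P_\psi(e\text{ ends in }[n])&\le m^2\min(1,n/t)^\phi.\end{aligned} \tag{8}$$

Call a random set $A$ *adapted* if, for every $t$, the set $A\cap[t]$ is determined by ψ and $G_t$.

### Step 1: a very sparse uncoloured set

**Lemma 9.** There is an adapted set $B$ such that $G-B$ is $p$-colourable and whp $B$ is η-sparse.

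*Proof.* Suppose $A$ is adapted and $\mathbb P_\psi(t\in A\mid G_{t-1})\le\varepsilon^2$ for all $t$. If $A$ is not ε-sparse, then for some $s\ge1$ it has $s$ elements below $s/\varepsilon$. For small ε this has probability at most
$$\sum_{s\ge1}\binom{\lfloor s/\varepsilon\rfloor}s\varepsilon^{2s}\le\sum_{s\ge1}(e\varepsilon)^s\le6\varepsilon. \tag{9}$$

Let $B_0$ come from first-fit with $c$ colours. Since $\rho(c)\le\eta_0^2$, the bound (9) applies to $B_0$ with $\varepsilon=\eta_0$.

Let $B_{i+1}$ consist of the vertices of $B_i$ with at least ten parents in $B_i$. Each set $B_i\setminus B_{i+1}$ can be coloured greedily with ten new colours. So $B=B_T$ is adapted and $G-B$ is $p$-colourable.

Let $B'_{i+1}$ be the set of $t\in B_{i+1}$ for which $B_i\cap[t-1]$ is $\eta_i$-sparse. By (8),
$$\mathbb P_\psi(t\in B'_{i+1}\mid G_{t-1})\le(m^5\sqrt{\eta_i})^{10}\le\eta_i^4=\eta_{i+1}^2.$$
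So (9) applies to $B'_{i+1}$, which equals $B_{i+1}$ whenever $B_i$ is $\eta_i$-sparse. The total failure probability is at most $6\sum_i\eta_i=o(1)$. ∎

Write $\mathrm{Ch}(X)$ for the set of children of vertices of $X$.

**Lemma 10.** Whp, $\mathrm{Ch}(X)$ is $\eta^{1/4}$-sparse for every η-sparse set $X$.

*Proof.* The set $\mathrm{Ch}(X)\cap[n]$ depends on $X$ only through $X\cap[n]$. The latter is empty if $n<1/\eta$, and otherwise has at most $(e/\eta)^{\eta n}\le e^{\eta^{1/4}n}$ possible values.

For fixed $X$, the events $t\in\mathrm{Ch}(X)$ are independent under $\mathbb P_\psi$. By (8), each has probability at most $m^5\sqrt\eta$. Hence
$$\mathbb P_\psi\big(|\mathrm{Ch}(X)\cap[n]|>\eta^{1/4}n\big)\le(em^5\eta^{1/4})^{\eta^{1/4}n}\le e^{-2\eta^{1/4}n}.$$
Finally, $\sum_{n\ge1/\eta}e^{-\eta^{1/4}n}=o(1)$. ∎

### Step 2: enlarging the uncoloured set

A parent $u$ of $t$ is *young* if at least $k$ edges of $t$ end in $[u-1]$, and *old* otherwise. A vertex has at most $k$ old parents, and they all precede its young parents. Write $\mathrm{YP}(X)$ for the set of young parents of vertices of $X$. Define $W$ and $Z$ by
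$$W=B\cup\mathrm{Ch}(Z)\cup\mathrm{YP}(Z),\qquad Z=\{z:\ z\text{ has more than 40 old parents in }W\}.$$
This is a valid recursion. If $u$ is a child or a young parent of $z$, then all old parents of $z$ precede $u$. So $G$ and $W\cap[u-1]$ determine whether $u\in W$.

**Lemma 11.** Whp $W$ is λ-sparse.

*Proof.* Let $V_n$ be the set of vertices with at least $k+1$ edges ending in $[n]$, with $V_0=\emptyset$. If $z\in Z$, and either $z\le n$ or $z$ has a young parent in $[n]$, then $z\in V_n$.

Let $\mathcal E$ be the event that the conclusions of Lemmas 9 and 10 hold. On $\mathcal E$,
$$|Z\cap V_i|\le\eta i\ \text{ for all }i\le n\quad\Longrightarrow\quad W\cap[n]\text{ is λ-sparse}. \tag{10}$$
Indeed, $Z\cap[n]$ is then η-sparse, so $|W\cap[i]|\le(\eta+\eta^{1/4}+m\eta)i\le\lambda i$ for $i\le n$.

Suppose that $\mathcal E$ holds and $W$ is not λ-sparse. By (10) there is a least $n$ with $|Z\cap V_n|>\eta n$. Choose a set $Y$ with
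$$Z\cap V_{n-1}\subset Y\subset Z\cap V_n,\qquad |Y|=s:=\lfloor\eta n\rfloor+1.$$
All old parents of a vertex in $V_n$ lie in $[n]$. So for each $y\in Y$ we can choose the following sets of edges of $y$:

- $I_y$, all edges to young parents;
- $J_y$, a set of 40 edges to old parents in $W\cap[n-1]$;
- $H_y$, a set of $k-39$ edges outside $J_y$ that end in $[n]$.

Let $A$ be the union of $B$, $\mathrm{Ch}(Y)$ and the set of ends of the edges in $\bigcup_y I_y$. Then $A\cap[n-1]=W\cap[n-1]$. By (10), the following event occurs:

$(*)$ The set $A\cap[n-1]$ is λ-sparse, all edges in $\bigcup J_y$ end in it, and all edges in $\bigcup H_y$ end in $[n]$.

We bound $\mathbb P_\psi(*)$ for fixed $n$, $Y$ and label sets $I_y,J_y,H_y$, where $J_y$ is disjoint from $I_y\cup H_y$. First expose all edges outside $\bigcup J_y$. Then expose the sets $J_y$ in increasing order of $y$.

Since $B$ and $\mathrm{Ch}(Y)$ are adapted, $A\cap[\min(y,n)-1]$ is known before $J_y$ is exposed. If this set is not λ-sparse, then $(*)$ fails. Otherwise (8) applies to it. Using $\lambda^{20}=\eta^4$ and $(k+1)\phi=1+\zeta$, we obtain
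$$\mathbb P_\psi(*)\le\prod_{y\in Y}m^{4m}\eta^4\min(1,n/y)^{1+\zeta}.$$

There are at most $8^m$ choices of label sets for each $y$, and $\sum_{y\ge1}\min(1,n/y)^{1+\zeta}\le2n/\zeta$. For a given $n$, the sum over $Y$ and the label sets is therefore at most
$$\frac1{s!}\Big(\frac{2n\,8^mm^{4m}\eta^4}\zeta\Big)^s\le\Big(\frac{2e\,8^mm^{4m}\eta^3}\zeta\Big)^s\le\eta^{2s},$$
by (6). Each $s$ arises from at most $2/\eta$ values of $n$, so the sum over $n$ is $O(\eta)$. ∎

### Step 3: excluding sparse obstructions

An *arrow* of size $h\in[k]$ is a set of $h$ edges sent by one vertex, called its *tail*. Its *head* is the largest end of these edges. The arrow gives *charge* $h$ to its tail and charge $k-h$ to its head.

A finite nonempty set $S$ is *overloaded* if there is a family of pairwise disjoint arrows, with all heads and tails in $S$, that gives every vertex of $S$ total charge at least $k+1$.

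**Lemma 12.** Whp no λ-sparse set is overloaded.

*Proof.* Fix a λ-sparse set $S$ of size $s$. By (7), $d(v)\le m\sqrt\lambda\le\eta^{1/11}$ for all $v\in S$. The label sets of the arrows can be chosen in at most $(m+1)^{ms}$ ways.

By (3) and (4), a given set of $h$ edges of $t$ has head $u$ with probability at most
$$h\,\psi_u\Pi(u,t)^h\le m^{3h}\psi_u(u/t)^{h\phi}=m^{3h}\,d(t)^{h\phi}\,d(u)^{1-h\phi}\,w_{h\phi}(t,u).$$
Disjoint arrows are independent, so these bounds multiply.

Since $1-h\phi\ge(k-h)\phi$, the total exponent of $d(v)$ is at least φ times the charge of $v$. For an overloading family it is therefore at least $1+\zeta$. The corresponding factor is at most $\eta^{\zeta/22}d(v)^{1+\zeta/2}$.

After making this replacement, sum over the heads. By (4), this costs at most $1/\phi\le m$ per arrow. The arrows have total size at most $ms$, so
$$\mathbb P_\psi(S\text{ is overloaded})\le\big((m+1)^mm^{4m}\eta^{\zeta/22}\big)^s\prod_{v\in S}d(v)^{1+\zeta/2}.$$
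Sum over $S$ and average over good ψ, using Lemma 7. The result is at most
$$\sum_{s\ge1}\big((m+1)^mm^{4m}e^{16/\zeta}\eta^{\zeta/22}\big)^s,$$
which is $o(1)$ by (6). ∎

### Step 4: completing the colouring

Assume the conclusions of Lemmas 11 and 12. The rest of the proof is deterministic. Let $\ell=1$ if $k\ge2p+2$, and $\ell=2$ otherwise. We show that $q=k+\ell$ colours suffice.

Since $B\subset W$, there is a proper colouring σ of $G-W$ with colours in $[p]$. For $v\in W$ define the list
$$L(v)=\begin{cases}[q]\setminus[p],&v\notin Z,\\ [q]\setminus\{\sigma(u):u\notin W\text{ is an old parent of }v\},&v\in Z.\end{cases}$$
If $v\in Z$, then all its neighbours outside $W$ are old parents. So any proper colouring of vertices of $W$ from these lists is compatible with σ.

Let $f(v)$ be the number of old parents of $v$ in $W$. Then
$$|L(v)|\ge q-p\qquad\text{and}\qquad|L(v)|\ge f(v)+\ell. \tag{11}$$
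The first bound is clear. For $v\in Z$, the second holds because at most $k-f(v)$ colours are removed. For $v\notin Z$, it holds because $f(v)\le40\le k-p$.

Suppose some $G_n$ is not $q$-colourable. Take a minimal set $S\subset W\cap[n]$ that cannot be coloured from the lists. Each $v\in S$ has at least $|L(v)|$ distinct neighbours in $S$. Suppose $v$ has $c_v$ children and $\pi_v$ parents in $S$, and that $y_v$ of those parents are young. By (11),
$$c_v+\pi_v\ge q-p,\qquad c_v+y_v\ge\ell. \tag{12}$$

We show that $S$ is overloaded. Put $g=\lfloor k/2\rfloor-1$. For each $v\in S$, build arrows with tail $v$ as follows.

1. For each parent $u\in S$ of $v$, start an arrow with one edge from $v$ to $u$.
2. Fix $k$ edges of $v$ with the smallest ends, and call them *low*. They all end strictly before every young parent of $v$.
3. Add unused low edges to the arrows whose heads are young parents, at most $g$ to each. Stop when each of these arrows has received $g$ edges, or when no low edge is left.

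The additions do not change any head. Every arrow has size at most $g+1$, so it gives its head charge at least $k-g-1\ge g+1$.

If $y_v\ge1$ and no low edge of $v$ is left, then the arrows with tail $v$ contain all $k$ low edges and an edge to a young parent. So $v$ has charge at least $k+1$.

Otherwise the arrows with tail $v$ have total size $\pi_v+gy_v$. By (12), $v$ then has charge at least
$$\pi_v+gy_v+(g+1)c_v\ge q-p+\ell g .$$
For $\ell=2$ this is at least $42+(k-3)>k+1$. For $\ell=1$ we have $g\ge p$, so it is at least $q=k+1$.

Thus $S$ is overloaded. But $S\subset W$ is λ-sparse, which contradicts Lemma 12. Hence every $G_n$ is $q$-colourable, and Theorem 4 follows. ∎
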